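\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Propagation of regularity for rough solutions]{On the propagation of regularity for rough solutions of the dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the dispersion generalized Benjamin-Ono equation, regularity of the datum on a right half-line is known to travel to the left with infinite speed, in classes of solutions with $\partial_xu\in L^1_TL^\infty_x$. We remove this restriction. The property holds for every $L^2$ solution, for all positive times and all real orders of regularity, including the Benjamin-Ono and Korteweg-de Vries endpoints. Strictly between these endpoints it holds throughout the known range of well-posedness in negative Sobolev spaces. We also find the optimal growth rate of the propagated norm towards $-\infty$, and we show that one-sided decay of any order produces regularity. The proof combines phase space weights with normal forms and an interaction Morawetz estimate.
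\end{abstract}
\maketitle

\section{Introduction}
We consider real solutions of the initial value problem (IVP)
\begin{equation}\label{ivp}
\left\{\begin{array}{ll}
\partial_tu-D_x^{\alpha+1}\partial_xu+u\partial_xu=0,& x,t\in\R,\\
u(x,0)=u_0(x),&
\end{array}\right.
\end{equation}
where $D_x^s$ is the multiplier with symbol $|\xi|^s$. For $0<\alpha<1$ this is the \emph{dispersion generalized Benjamin-Ono equation}. The values $\alpha=0$ and $\alpha=1$ give the Benjamin-Ono (BO) and Korteweg-de Vries (KdV) equations. Our arguments cover $-\frac12<\alpha\le1$.

Building on Kato's smoothing effect \cite{Kato}, Isaza, Linares and Ponce showed for KdV \cite{ILP1} and BO \cite{ILP2} that extra regularity of $u_0$ on one right half-line is found on every right half-line at later times. Mendez treated the intermediate dispersions.

\begin{thm}[\cite{M1}]\label{old}
Let $0<\alpha<1$ and $u_0\in H^{\frac{3-\alpha}2}(\R)$. Suppose that $\partial_x^mu_0\in L^2((x_0,\infty))$ for an integer $m\ge2$. Then for $v\geq 0$, $0<\epsilon<\tau$ and $1\le j\le m$,
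\[
\sup_{0\le t\le T}\int_{x_0+\epsilon-vt}^\infty(\partial_x^ju)^2\dd x+\int_0^T\!\!\int_{x_0+\epsilon-vt}^{x_0+\tau-vt}\Big(\big(D_x^{\frac{\alpha+1}2}\partial_x^ju\big)^2+\big(D_x^{\frac{\alpha+1}2}\mathcal H\partial_x^ju\big)^2\Big)\dd x\dd t<\infty,
\]
where $\mathcal H$ is the Hilbert transform. An analogous statement holds at the order $m+\frac{1-\alpha}2$.
\end{thm}

It is remarked in \cite{M1} that $\frac{3-\alpha}{2}$ can be replaced by any index above $\frac{9-3\alpha}8$. Lower dispersions are treated in \cite{M2}. Arbitrary fractional orders are treated in \cite{KLPV} for KdV, and in \cite{FMR,GR} for other nonlocal models. These works, like all the results on this phenomenon that we know of, close a weighted energy estimate by Gronwall's lemma. They therefore need $\partial_xu\in L^1_TL^\infty_x$, which for KdV leads to the assumption $u_0\in H^{3/4+}(\R)$.

The flow exists far below this level. The following theorem is due to Ionescu and Kenig for $\alpha=0$, to Herr, Ionescu, Kenig and Koch for $0<\alpha<1$, and to Bourgain for $\alpha=1$.

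\begin{thm}[\cite{IK,HIKK,B}]\label{gwp}
Let $0\le\alpha\le1$. Every real $u_0\in H^\infty(\R)$ has a unique solution in $C(\R:H^\infty(\R))$, and its $L^2$ norm is constant. For each $T>0$ the solution map extends to a continuous map from $L^2(\R)$ to $C([-T,T]:L^2(\R))$.
\end{thm}

Ai and Liu \cite{AL} obtained local well-posedness in $H^\sigma(\R)$ for $\sigma>-\frac{3\alpha}4$ and $0\le\alpha\le1$; the case $\alpha=1$ goes back to \cite{KPV}. To our knowledge this is the best result for $0<\alpha<1$. For $\alpha<0$ see \cite{MPV}. We shall prove that regularity propagates for all these solutions when $\alpha>-\frac12$. Set
\[
a=\alpha+1,\qquad \sigma_\alpha=-\tfrac{3\alpha}4\quad\text{if }-\tfrac12<\alpha<1,
\]
and let $\sigma_1$ be any fixed number in $(-\frac34,0)$. Let $(\Delta_j)_{j\ge0}$ be the usual inhomogeneous Littlewood-Paley projections, and $\Delta_{\le n}=\sum_{j\le n}\Delta_j$.

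\begin{defn}
Let $u_0\in H^{\sigma_\alpha}(\R)$. We call $u$ a \emph{limit solution} of \eqref{ivp} on $[0,T]$ with bound $\mathsf M$ if the following holds along a sequence $n\to\infty$. There are solutions $u^n\in C([0,T]:H^\infty(\R))$ with data $\Delta_{\le n}u_0$ such that, for every $t\in[0,T]$, $\|u^n(t)\|_{H^{\sigma_\alpha}}\le\mathsf M$ and $u^n(t)\to u(t)$ in $\mathcal S'(\R)$.
\end{defn}

The $L^2$ solutions of Theorem \ref{gwp} are limit solutions for every $T$, with $\mathsf M=\|u_0\|_{L^2}$. More generally, any continuous extension of the smooth flow to $H^\sigma(\R)$, $\sigma\ge\sigma_\alpha$, produces limit solutions. This covers \cite{AL,KPV,MPV}. No estimate from these papers is used below.

Our first result is an energy estimate with weights depending on position and frequency.

\begin{defn}
Let $A,d\ge1$ and $\beta>0$. A positive function $q(x,t,\xi)$ on $\R\times[0,T]\times[1,\infty)$ is \emph{temperate} if, for all $x,y,t$ and $1\le\xi\le\xi'$,
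\begin{equation}\label{temp}
\frac{q(x,t,\xi)}{q(y,t,\xi)}\le A\big(1+\xi^{1/4}|x-y|\big)^d,\qquad
\frac1A\Big(\frac{\xi'}\xi\Big)^{2\sigma_\alpha}\le\frac{q(x,t,\xi')}{q(x,t,\xi)}\le A\Big(\frac{\xi'}{\xi}\Big)^d.
\end{equation}
In that case we put $\|f\|_{q(t)}^2=\sum_{j\ge0}\int q(x,t,2^j)|\Delta_jf|^2\dd x$. We call $q$ \emph{admissible} if it is $C^1$ in $(x,t)$, both $q$ and
\[
g=\xi^a\partial_xq+\beta q
\]
are temperate, and
\[
|\partial_tq|\le g,\qquad A^{-1}\le q(x,t,1)\le A,\qquad g(x,t,1)\le A\beta .
\]
\end{defn}

\begin{thmx}\label{A}
Let $-\frac12<\alpha\le1$, let $q$ be admissible, and let $u$ be a limit solution on $[0,T]$ with bound $\mathsf M$. Then
\[
\sup_{0\le t\le T}\|u(t)\|_{q(t)}^2+\int_0^T\|u(t)\|_{g(t)}^2\dd t\le C\|u_0\|_{q(0)}^2,
\]
where $C$ depends only on $\alpha,\sigma_\alpha$ and on upper bounds for $A,d,\mathsf M,T$ and $\beta T$.
\end{thmx}

Suitable choices of $q$ give our main result.

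\begin{thmx}\label{B}
Let $-\frac12<\alpha\le1$ and let $s>\sigma\ge\sigma_\alpha$ be real numbers. Let $u$ be a limit solution on $[0,T]$ with bound $\mathsf M$. Suppose that for some $x_0\in\R$,
\[
\Lambda=\|u_0\|_{H^\sigma(\R)}+\|u_0\|_{H^s((x_0,\infty))}<\infty .
\]
Then for any $v\ge0$ and $0<\epsilon<\tau$,
\begin{equation}\label{B1}
\sup_{0\le t\le T}\|u(t)\|^2_{H^s((x_0+\epsilon-vt,\infty))}+\int_0^T\|u(t)\|^2_{H^{s+\frac{\alpha+1}2}((x_0+\epsilon-vt,\,x_0+\tau-vt))}\dd t\le C\Lambda^2 .
\end{equation}
Moreover, for all $R\ge1$ and $0<t\le T$,
\begin{equation}\label{B2}
\|u(t)\|_{H^s((x_0-R,\infty))}\le C'\Big(\frac Rt\Big)^{\frac{s-\sigma}{\alpha+1}}\Lambda .
\end{equation}
Here $C'$ depends only on $\alpha,\sigma_\alpha,\sigma,s,T,\mathsf M$, and $C$ depends also on $v,\epsilon,\tau$.

In particular, for $0\le\alpha\le1$ these estimates hold with $\sigma=0$, for every $s>0$ and $T>0$, whenever $u_0\in L^2(\R)\cap H^s((x_0,\infty))$.
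\end{thmx}

The proof uses no induction on $s$. At each frequency $N$ we modify the mass density so that it obeys a conservation law with an integrable source. Multiplying this law by $q$ gives the energy estimate and the smoothing effect. Pairing the laws of two different frequencies gives a weighted bilinear estimate, which controls the source and replaces the bound on $\partial_xu$.

The ingredients have the following origins. Weights that are monotone along rays are classical, see \cite{CKS}. Partial normal forms that leave a transport term are used for \eqref{ivp} in \cite{IT1,AL}, and \cite{AL} also proves bilinear estimates by a positive commutator argument. Quartic energy corrections come from \cite{CKSTT}, and we use frequency envelopes as in \cite{T}. The scheme of corrected density-flux identities, division of symbols and interaction Morawetz estimates is that of Ifrim and Tataru \cite{IT2}, after Planchon and Vega \cite{PV}. Our contribution is to carry this scheme out for \eqref{ivp} with weights that grow like an arbitrary power of the frequency on part of the line. This requires estimates that are linear in the weighted norm, and a normal form that avoids the singularity of the dispersion relation at the origin.

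\begin{rem}
\begin{itemize}
\item[(I)] Theorem \ref{B} contains Theorem \ref{old}. Indeed, for $s>0$ the symbols of $D_x^s$ and $\mathcal HD_x^s$ differ from classical elliptic symbols by bounded functions of compact support. By pseudolocality, the local norms in the two theorems control each other after an arbitrarily small change of the intervals, up to a multiple of the $L^2(\R)$ norm.
\item[(II)] Even for the data of Theorem \ref{old} we obtain more. All real orders are allowed, the bound is linear in $\Lambda$, and the constants depend on the solution only through $\|u_0\|_{L^2}$.
\item[(III)] We do not claim that $\sigma_\alpha$ is optimal. By complete integrability, BO is well-posed for $\sigma>-\frac12$ \cite{KLV} and KdV for $\sigma\ge-1$ \cite{KV}. For these two equations we reach only $\sigma\ge0$ and $\sigma>-\frac34$ respectively.
\end{itemize}
\end{rem}

We record two more consequences of Theorem \ref{A}. The first shows that the power of $R$ in \eqref{B2} cannot be lowered when $\alpha,\sigma\ge0$.

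\begin{cor}\label{sharp}
Let $0\le\alpha\le1$ and $0\le\sigma<s$. Suppose that $u_0\in H^\sigma(\R)$ belongs to no $H^{\sigma'}_{\rm loc}(\R)$ with $\sigma'>\sigma$. Then for every $t>0$ and $\nu<\frac{s-\sigma}{\alpha+1}$, the solution of Theorem \ref{gwp} satisfies
\[
\sup_{R\ge1}R^{-\nu}\|u(t)\|_{H^s((-R,R))}=\infty .
\]
\end{cor}

The last corollary in the arXiv version of \cite{M1} asserts that $\langle x_-\rangle^{-j-\delta}(\partial_x^ju)^2$ is integrable for every $\delta>0$. Corollary \ref{sharp}, applied to compactly supported data with $\sigma=\frac{3-\alpha}2$, shows that this fails when $j>\frac{3-\alpha}{1-\alpha}$. Estimate \eqref{B2} gives the correct rate.

\begin{cor}\label{decay}
Let $0\le\alpha\le1$, $k>0$, and let $u$ be a limit solution on $[0,T]$. If $\langle x\rangle^ku_0\in L^2((0,\infty))$, then for all $v\ge0$ and $\epsilon>0$,
\[
\sup_{0<t\le T}t^k\|u(t)\|_{H^{(\alpha+1)k}((\epsilon-vt,\infty))}<\infty .
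\]
\end{cor}

For KdV, smoothing of this kind is classical \cite{Kato,KF}. For $0<\alpha<1$, the recent paper \cite{FLMPRR} derives $H^{(\alpha+1)k}$ regularity on the whole line from two-sided decay of order $k<\frac72+\alpha$ at two times. Corollary \ref{decay} concerns half-lines. It uses decay on one side at one time, and $k$ is unrestricted.

Section 2 fixes the notation and Section 3 contains two lemmas on multilinear symbols. Section 4 deals with the linear flux and the normal form. Theorem \ref{A} is proved in Section 5, and Theorem \ref{B} and the corollaries in Section 6.

\section{Notation}
We write $\langle x\rangle=(1+x^2)^{1/2}$, $f^y=f(\cdot-y)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$. For an open interval $O$, $H^s(O)$ is the space of restrictions to $O$ of elements of $H^s(\R)$, with the quotient norm. Let $\omega(\xi)=\xi|\xi|^a$ and let $\mathcal L$ be the multiplier with symbol $i\omega$. The equation reads $\partial_tu=\mathcal Lu-\frac12\partial_x(u^2)$.

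We use the exponents
\[
r=-\sigma_\alpha,\qquad\gamma=\frac{a-1}2,\qquad\theta=\frac a2-r,\qquad\kappa=\min\Big\{1,a-\frac12\Big\}.
\]
Both $\theta$ and $\kappa$ are positive, and
\begin{equation}\label{exp}
0<r+\tfrac12<a,\qquad 1+2r-a\le\gamma,\qquad\max\{\gamma,2\gamma\}\le\kappa<a-r,\qquad r<\theta+\gamma .
\end{equation}
Fix $0<\eta<\min\{\theta,\theta+\gamma-r\}$.

We need a decomposition finer than the dyadic one. A number $h\in(0,10^{-3}]$, depending only on $a,A,d$, is fixed after Lemma \ref{flux}. Put $N_0=h^{-2}$. The indices $N,M,K$ range over $\{N_0(1+h)^j:j\ge0\}$; note that $N^{1/4}\le hN$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-1-h,1+h]$. Let $P_N$ have the symbol
\[
p_{N_0}(\xi)=\tfrac12\chi(\xi/N_0),\qquad p_N(\xi)=\big(\chi(\xi/N)-\chi((1+h)\xi/N)\big)\mathbf 1_{\xi>0}\quad(N>N_0).
\]
For real $u$ and $u_N=P_Nu$ we have $u=\sum_N(u_N+\overline{u_N})$. Our estimates involve only moduli of translates, so we do not display conjugations when listing the inputs of a multilinear term. We write
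\[
N\perp M\quad\text{if}\quad\max\{N/M,M/N\}\ge\tfrac65 .
\]
Finally, $q_N=q(\cdot,\cdot,N)$, $g_N=g(\cdot,\cdot,N)$ and $m_N=q_N^{1/2}$. In Sections 3--5, the constants in $\lesssim$ and $\sim$ depend only on $a,r,A,d$ (and so may depend on $h$), unless stated otherwise.

\section{Preliminary}
\subsection{Multilinear operators}
The $n$-linear operator $\mathcal S$ with symbol $\mathfrak s$ sends $(e^{ix\xi_1},\dots,e^{ix\xi_n})$ to $\mathfrak s(\xi)e^{ix(\xi_1+\dots+\xi_n)}$. We say that it has \emph{size} $S$ (at frequency $N$) if
\[
\mathcal S(f_1,\dots,f_n)=\int f_1^{y_1}\cdots f_n^{y_n}\dd\nu(y),\qquad\int\big(1+N^{1/4}|y|\big)^d\dd|\nu|(y)\lesssim S .
\]
If the inputs have restricted spectra, the symbol may first be modified elsewhere. Sizes multiply under products and compositions. A bump function adapted to a box with sides $\gtrsim N^{1/4}$ is a symbol of size $1$. We denote by $\mathcal A_Nf$ any average $\int f^y\dd\nu(y)$ with $\nu\ge0$ independent of $t$ and $\int(1+N^{1/4}|y|)^d\dd\nu\le1$.

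By \eqref{temp},
\begin{equation}\label{move}
m_N(x)\lesssim\big(1+N^{1/4}|y|\big)^{d/2}(K/N)^r\,m_K(x-y)\qquad\text{if }K\gtrsim N,
\end{equation}
and the same holds for $g_N^{1/2}$. Thus, when we estimate $q_N\mathcal S(f_1,\dots,f_n)$ by H\"older's inequality, each of the two factors $m_N$ may be attached to any input. It may then be replaced by $(K/N)^rm_K$ for any $K\gtrsim N$. We use this rule throughout.

For example, each $P_Nf$ is a sum of boundedly many operators of size $1$ applied to pieces $\Delta_jf$ with $2^j\sim N$, and conversely. So for real $f$ and temperate $q$,
\begin{equation}\label{equiv}
\|f\|_{q(t)}^2\sim\sum_N\|m_N(t)P_Nf\|_2^2 .
\end{equation}

The function $|\ell|^a$ has a slowly decaying Fourier transform, which is incompatible with our weights. At frequency $N$, after rescaling, we shall replace it by
\[
\zeta(\ell)=|\ell|^a\big(1-\chi(\ell/\mu)\big),\qquad\mu=N^{-3/4}.
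\]
It satisfies $|\zeta^{(j)}(\ell)|\lesssim_j(|\ell|+\mu)^{a-j}$.

\begin{lem}\label{kernel}
Let $F(\xi,\ell)$ be smooth and supported in a fixed bounded subset of $\R^n\times\R$, with
\[
|\partial_\xi^{\mathbf i}\partial_\ell^jF|\lesssim_{\mathbf i,j}1+(|\ell|+\mu)^{\frac12-j}\qquad\text{for all }\mathbf i,j.
\]
If $l$ is a linear form on $\R^n$ of norm $\lesssim1$, then the symbol $F(\xi/N,l(\xi)/N)$ has size $1$.
\end{lem}
\begin{proof}
Subtract $F(\xi,0)$ times a fixed cutoff in $\ell$ equal to $1$ near $0$; this term is a bump function. Split the remainder smoothly into the regions $|\ell|\lesssim\mu$ and $|\ell|\sim2^j\mu\lesssim1$. The piece at scale $L\ge\mu$ is $L^{1/2}$ times a bump function adapted to $\{|\xi|\lesssim1,\ |\ell|\lesssim L\}$. After rescaling by $N$ it has size $L^{1/2}$, since $NL\ge N^{1/4}$. These sizes are summable. The substitution $\ell=l(\xi)$ pushes the kernel forward by a bounded linear map, which preserves the bound.
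\end{proof}

Since $a>\frac12$, smooth functions of $\xi$, $\zeta(\ell)$ and $\ell\zeta'(\ell)$ satisfy these derivative bounds on bounded sets.

\subsection{A division lemma}
\begin{lem}\label{division}
Let $f(\xi,z)\in C_0^\infty((\R\setminus\{0\})^4\times\R)$ be fixed and even in $\xi$. Let $\mathcal N$ have the symbol $iN^{1-a}\Phi(\xi/N)$, where
\[
\Phi(\xi)=(\xi_1+\xi_2)f\big(\xi,\zeta(\xi_1+\xi_2)\big).
\]
There are symmetric quadrilinear operators $\mathcal E$ and $\mathcal E'$, of sizes $N^{-2a}$ and $N^{-a}$, such that for $W\in H^\infty(\R)$,
\[
\mathcal N(W,W,W,W)=4\mathcal E(\mathcal LW,W,W,W)+\partial_x\mathcal E'(W,W,W,W).
\]
\end{lem}
\begin{proof}
Put $\Sigma=\sum_j\xi_j$, $\Omega=\sum_j\omega(\xi_j)$ and $\ell_0=\frac12(\xi_1+\xi_2-\xi_3-\xi_4)$. Let $F(\xi,\ell)=\ell f(\xi,\zeta(\ell))$. Since $\xi_1+\xi_2=\ell_0+\Sigma/2$,
\[
\Phi(\xi)=F(\xi,\ell_0)+\frac\Sigma2\int_0^1\partial_\ell F\big(\xi,\ell_0+t\Sigma/2\big)\dd t .
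\]
By Lemma \ref{kernel} the last term can be included in $\mathcal E'$.

All four inputs are equal, so we may average $F(\xi,\ell_0)$ over the permutation group $\mathcal V=\{\mathrm{id},(12)(34),(13)(24),(14)(23)\}$. This group preserves $|\ell_0|$. The result is therefore $\tilde f(\xi,\zeta(\ell_0))$, where $\tilde f(\cdot,z)$ is the average of $\ell_0f(\cdot,z)$. The function $\tilde f(\cdot,z)$ is odd and $\mathcal V$-invariant.

On the hyperplane $\Sigma=0$ use the coordinates $\ell_j=\xi_1+\xi_{j+1}$, $j=1,2,3$. Where some $\ell_j$ vanishes, $-\xi$ lies in the $\mathcal V$-orbit of $\xi$, so $\tilde f$ and $\Omega$ vanish. Hence $\tilde f/(\ell_1\ell_2\ell_3)$ and $\Omega/(\ell_1\ell_2\ell_3)$ are smooth on the part of the hyperplane where all $\xi_j\neq0$.

We claim that the second quotient is positive there. It is invariant under permutations and sign changes of the $\ell_j$, so assume $0\le\ell_1\le\ell_2\le\ell_3$. Then $\ell_3>0$. Since $\Omega$ is a second difference of $\omega$ centered at $\ell_3/2$,
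\[
\frac{\Omega}{\ell_1\ell_2\ell_3}=\frac1{\ell_3}\int_{-1/2}^{1/2}\int_{-1/2}^{1/2}\omega''\Big(\frac{\ell_3}2+t_1\ell_1+t_2\ell_2\Big)\dd t_1\dd t_2 .
\]
If $\ell_1>0$, the inner integral is positive, because $\ell_3/2+t_2\ell_2>0$ for $|t_2|<\frac12$ and $\omega'$ is a strictly increasing function of the modulus. If $\ell_1=0$, then $\xi_4\ne0$ forces $\ell_2<\ell_3$. The argument of $\omega''$ then stays in a compact subset of $(0,\infty)$, and the formula holds by continuity and is positive. This proves the claim.

Thus $\tilde f/\Omega$ extends from the hyperplane to a function $e\in C_0^\infty((\R\setminus\{0\})^4\times\R)$. By Taylor's formula $\tilde f=\Omega e+\Sigma e'$, with $e'$ in the same class. Substitute $z=\zeta(\ell_0)$, apply Lemma \ref{kernel}, and symmetrize. The powers of $N$ follow from the homogeneity of $\Omega$ and $\Sigma$.
\end{proof}

\section{The Linear Problem and the Normal Form}
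\subsection{The linear problem}
For $N>N_0$ let $V_N=\omega'(N)=(1+a)N^a$. Linear waves of frequency $N$ carry their mass to the left with approximately this speed.

\begin{lem}\label{flux}
Let $N>N_0$ and let $w\in L^2(\R)$ have spectrum in $\{|\xi-N|\le3hN\}$. Then
\[
2\re(\overline w\,\mathcal Lw)=\partial_x\big(V_N|w|^2+F\big),\qquad|F|\le C_1hN^a\mathcal A_N|w|^2,
\]
where $F$ is real and $C_1$ depends only on $a$ and $d$, not on $h$.
\end{lem}
\begin{proof}
If $\xi_1$ and $-\xi_2$ denote the frequencies of $w$ and $\overline w$, the symbol of $F$ is
\[
\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1-\xi_2}-\omega'(N)=\int_0^1\big(\omega'(t\xi_1+(1-t)\xi_2)-\omega'(N)\big)\dd t .
\]
Pass to the variables $(\xi_j-N)/(hN)$ and multiply by a fixed cutoff equal to $1$ on $[-3,3]^2$ and supported in $[-4,4]^2$. The result is $hN^a$ times a function bounded in $C_0^\infty$ uniformly in $h$. Now use $hN\ge N^{1/4}$ and $2|w^{y_1}w^{y_2}|\le|w^{y_1}|^2+|w^{y_2}|^2$.
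\end{proof}

We now fix $h=\min\{10^{-3},(40AC_1)^{-1}\}$.

\subsection{The nonlinear problem}
Let $u\in C(I:H^\infty(\R))$ be a real solution on $I=[t_0,t_1]$ with
\begin{equation}\label{small}
\sup_{t\in I}\|u(t)\|_{H^{-r}}\le\delta\le1 .
\end{equation}
By Bernstein's inequality and $r+\frac12>0$,
\begin{equation}\label{bern}
\|u_N\|_2\lesssim\delta N^r,\qquad\sum_{K\le N}\|u_K\|_\infty\lesssim\delta N^{r+\frac12}.
\end{equation}

Let $N>N_0$. Define $\widehat{b_N}=\chi(\xi/(hN))\widehat u$ and the skew-symmetric operator $\mathcal T_N=b_N\partial_x+\frac12(\partial_xb_N)$. Then $(\partial_t-\mathcal L+\mathcal T_N)u_N$ is quadratic in $u$, with symbol $i\mathfrak q_N$, where
\begin{align*}
2\mathfrak q_N={}&-(\xi_1+\xi_2)p_N(\xi_1+\xi_2)+\chi\Big(\frac{\xi_1}{hN}\Big)p_N(\xi_2)\Big(\xi_2+\frac{\xi_1}2\Big)\\
&+\chi\Big(\frac{\xi_2}{hN}\Big)p_N(\xi_1)\Big(\xi_1+\frac{\xi_2}2\Big).
\end{align*}
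This symbol is supported in $|\xi_1+\xi_2-N|\le3hN$ and vanishes when $\xi_1\xi_2=0$. Let $\mathcal B_N$ have the real symmetric symbol
\[
\mathfrak b_N=\frac{\mathfrak q_N}{\omega(\xi_1+\xi_2)-\tilde\omega(\xi_1)-\tilde\omega(\xi_2)},\qquad\tilde\omega(\xi)=\omega(\xi)\big(1-\chi(\xi/N^{1/4})\big).
\]
For the lowest block put $b_{N_0}=0$, $\mathcal T_{N_0}=0$ and
\[
\mathfrak b_{N_0}=\frac{(\xi_1+\xi_2)p_{N_0}(\xi_1+\xi_2)}{2(\omega(\xi_1)+\omega(\xi_2))}\Big(1-\chi\Big(\frac{\xi_1-\xi_2}{10N_0}\Big)\Big).
\]

\begin{lem}\label{symbol}
As bilinear expressions in $(u_K,f)$, the terms $\mathcal B_N(u_K,f)$ and $\mathcal B_N(u_K,\partial_xf)$ have sizes $\max\{K,N\}^{-a}$ and $\max\{K,N\}^{1-a}$ at frequency $N$. Moreover, for $N>N_0$ and $|\xi|\ge\frac1{12}$,
\begin{equation}\label{structure}
\mathfrak b_N(N\xi,N\ell)=N^{-a}\mathfrak f(\xi,\ell,\zeta(\ell)),
\end{equation}
where $\mathfrak f$ is real, smooth and independent of $N$.
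\end{lem}
\begin{proof}
Let $N>N_0$ and rescale the frequencies by $N$. If one of them, $\ell$, satisfies $|\ell|\le\frac1{10}$ and the other is $\xi$, the denominator becomes
\[
\ell\Big(\int_0^1\omega'(\xi+t\ell)\dd t-\zeta(\ell)\Big).
\]
On the support the integral exceeds $1$, while $\zeta(\ell)<\frac12$. The numerator is smooth and divisible by $\ell$. If both frequencies have modulus at least $\frac1{20}$, the denominator is $\omega(\xi_1+\xi_2)-\omega(\xi_1)-\omega(\xi_2)$. This is smooth and nonzero on the support, since $\omega$ is odd and strictly superadditive on $(0,\infty)$. A partition of unity gives \eqref{structure}, and Lemma \ref{kernel} gives the sizes for $K\lesssim N$.

Now let $|\xi_1|\sim K\gg N\ge N_0$, in the original variables, and put $\xi=\xi_1+\xi_2$. The numerator is a constant multiple of $\xi p_N(\xi)$, and
\[
\omega(\xi_1)+\omega(\xi_2)=\xi\int_0^1\omega'(t\xi-\xi_1)\dd t .
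\]
So the localized symbol is $K^{-a}$ times a bump function adapted to $\{|\xi|\lesssim N,\ |\xi_1|\lesssim K\}$. The same identity shows that $\mathfrak b_{N_0}$ is smooth, which settles the case $K\lesssim N=N_0$. In all cases the derivative costs a factor $\max\{K,N\}$.
\end{proof}

Set
\[
B_N=\mathcal B_N(u,u),\qquad w_N=u_N+B_N,\qquad G_N=\mathcal T_NB_N-\mathcal B_N(u,\partial_x(u^2)).
\]
The definition of $\mathfrak b_N$ gives
\begin{equation}\label{weq}
(\partial_t-\mathcal L+\mathcal T_N)w_N=Z_N+G_N\quad(N>N_0),\qquad\partial_tw_{N_0}=Z_{N_0}+G_{N_0}.
\end{equation}
For $N>N_0$, $Z_N=2\mathcal B_N(u,f)$ with $\widehat f=i(\omega-\tilde\omega)\widehat u$. Only the $u_K$ with $K\sim N$ contribute to the first input, and $\|f\|_\infty\lesssim\delta N^{(a+r+3/2)/4}\le\delta N^a$ by \eqref{exp}. The term $Z_{N_0}$ is the sum of $\mathcal Lu_{N_0}$ and a quadratic term with a smooth compactly supported symbol. Since $m_K\sim1$ for $K\lesssim1$, in both cases
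\begin{equation}\label{Z}
\|m_NZ_N\|_2\lesssim\sum_{K\sim N}\|m_Ku_K\|_2 .
\end{equation}
For $N>N_0$ the spectra of $B_N$ and $w_N$ lie in $|\xi-N|\le3hN$, and that of each term of $G_N$ lies in $|\xi-N|\le5hN$. For $N=N_0$ they lie in $|\xi|\le(1+h)N_0$.

Expand both inputs of $B_N$, and let $B_{N,K}$ collect the terms whose larger index is $K$. It vanishes unless $K\ge N/3$.

\begin{lem}\label{master}
We have
\[
|B_{N,K}|\lesssim\delta K^{r-a}N^{\frac12}\big(\mathcal A_N|u_K|^2\big)^{\frac12},\qquad\|B_{N,K}\|_\infty\lesssim\delta^2NK^{2r-a}.
\]
\end{lem}
\begin{proof}
For $K\sim N$ use Lemma \ref{symbol} and \eqref{bern}. For $K\gg N$ the other index satisfies $K'\sim K$. Also $B_{N,K}=\psi_N*B_{N,K}$, where $\psi_N=N\psi(N\cdot)$ for a fixed Schwartz function $\psi$. The quantity $|\psi_N*(u_K^{y_1}u_{K'}^{y_2})|$ is bounded both by $\|u_{K'}\|_2(|\psi_N|^2*|u_K^{y_1}|^2)^{1/2}$ and by $CN\|u_K\|_2\|u_{K'}\|_2$. Note that $\|\psi_N\|_2^2\sim N$, and integrate against the kernel, which has size $K^{-a}$.
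\end{proof}

\section{Proof of Theorem \ref{A}}
\subsection{A priori estimates}
\begin{prop}\label{apriori}
There is $\delta>0$, depending only on $a,r,A,d$, with the following property. If $q$ is admissible, $u$ is a smooth solution satisfying \eqref{small}, and $(1+\beta)|I|\le\delta$, then
\[
\sup_{t\in I}\|u(t)\|_{q(t)}^2+\int_I\|u(t)\|_{g(t)}^2\dd t\lesssim\|u(t_0)\|_{q(t_0)}^2 .
\]
\end{prop}
\begin{proof}
Space-time norms $L^p_{x,t}$ are taken over $\R\times I$, and we use $|I|\le1$ without comment. Define
\[
[f,f']_N=\sup_{y\in\R}\|m_Nf\,(f')^y\|_{L^2_{x,t}},\qquad
\Gamma(N,M)=\begin{cases}N^\gamma(M/N)^\kappa,&M\le N,\\ N^\gamma(N/M)^\theta,&M\ge N.\end{cases}
\]
Let $X_N$ be the least number such that
\begin{equation}\label{X}
\begin{aligned}
&\sup_{t\in I}\|m_Nu_N\|_2+\|g_N^{1/2}u_N\|_{L^2_{x,t}}\le X_N,\\
&[w_N,u_M]_N\le\delta X_N\Gamma(N,M)\quad\text{for all }M\perp N,\\
&[u_N,u_M]_N\le\delta X_N\Gamma(N,M)\quad\text{for all }M\le\tfrac56N .
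\end{aligned}
\end{equation}
Since $u$ is smooth and $q_N,g_N$ are bounded by powers of $N$, the sequence $X_N$ is finite and rapidly decreasing. Its envelope $c_N=\sup_K\min\{K/N,N/K\}^\eta X_K$ satisfies
\[
X_N\le c_N,\qquad c_K\le\max\{K/N,N/K\}^\eta c_N,\qquad\sum_Nc_N^2\lesssim\sum_NX_N^2<\infty .
\]
We shall prove that
\begin{equation}\label{goal}
X_N^2\lesssim Y_N^2:=\|m_Nu_N(t_0)\|_2^2+\delta c_N^2 .
\end{equation}
Summing in $N$, taking $\delta$ small and using \eqref{equiv} then gives the proposition.

\medskip\noindent\textit{Step 1. The quadratic correction.}
Lemma \ref{master} and \eqref{move} give
\[
\|m_NB_{N,K}\|_2\lesssim\delta N^{r+\frac12-a}(N/K)^{2\theta}\|m_Ku_K\|_2,
\]
and likewise with $g^{1/2}$ in place of $m$. Summing this and the bounds of Lemma \ref{master} in $K$, and using \eqref{exp}, we obtain
\begin{equation}\label{Bbounds}
\sup_t\|m_NB_N\|_2+\|g_N^{1/2}B_N\|_{L^2_{x,t}}\lesssim\delta c_N,\qquad\|B_N\|_2\lesssim\delta^2N^r,\qquad\|B_N\|_\infty\lesssim\delta^2N^\gamma .
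\end{equation}
In particular $w_N$ satisfies \eqref{bern}, and it satisfies the first line of \eqref{X} with $Cc_N$ on the right.

Next, for all $N$ and $M$,
\begin{equation}\label{T1}
[w_N,B_M]_N\lesssim\delta^2c_N\Gamma(N,M).
\end{equation}
Indeed, if $K\perp N$, Lemma \ref{master} gives
\[
[w_N,B_{M,K}]_N\lesssim\delta^2c_NK^{r-a}M^{\frac12}\Gamma(N,K)\lesssim\delta^2c_N(M/K)^{a-r-\kappa}\Gamma(N,M),
\]
which is summable over $K\ge M/3$. The remaining $K$ satisfy $M\lesssim K\sim N$, and for them we use $\|B_{M,K}\|_\infty\lesssim\delta^2N^\gamma M/N$.

Similarly, let $M\lesssim N$ and $K\ge\frac65M$. Since $\gamma\le\kappa$, we have $\Gamma(K,M)\lesssim\Gamma(N,M)$ for $K\ge N/3$. Lemma \ref{master}, \eqref{move} and the last line of \eqref{X} give
\begin{equation}\label{T2}
[B_{N,K},u_M]_N\lesssim\delta^2c_NN^{r+\frac12-a}(N/K)^\theta\,\Gamma(N,M).
\end{equation}
If instead $N/3\le K<\frac65M$, then $K\sim M\sim N$, and the left side is at most $\sup_t\|m_NB_{N,K}\|_2\|u_M\|_\infty\lesssim\delta^2c_NN^{1+2r-a}\le\delta^2c_NN^\gamma$. Therefore
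\begin{equation}\label{T3}
[B_N,u_M]_N\lesssim\delta^2c_N\Gamma(N,M)\qquad(M\le N).
\end{equation}

\medskip\noindent\textit{Step 2. Unbalanced cubic terms.}
Expand $G_N$ into trilinear terms $G_N^{\mathbf K}$ with inputs $u_{K_1},u_{K_2},u_{K_3}$, where $K_1\ge K_2\ge K_3$. We consider only nonzero terms, so $K_1\ge N/4$. By Lemma \ref{symbol} and $1-a=-2\gamma$, the term $G_N^{\mathbf K}$ has size
\[
S_{\mathbf K}=K_1^{-2\gamma}+\max\{K_3,N\}^{-2\gamma}.
\]
For $\mathcal T_NB_N$ this uses that the input coming from $b_N$ has index at most $N$.

\smallskip\noindent\S.1\quad Suppose that $K_1\ge10N$. The output frequency has modulus at most $1.01N$. This forces $K_2\ge\frac25K_1$, so $K_2\perp N$. It also forces $K_3\le\frac56K_1$, since otherwise the sum of the three frequencies has modulus at least $K_1/2$. By the Cauchy-Schwarz inequality,
\begin{align*}
\|q_Nw_NG_N^{\mathbf K}\|_{L^1_{x,t}}&\lesssim S_{\mathbf K}\,[w_N,u_{K_2}]_N\,(K_1/N)^r\,[u_{K_1},u_{K_3}]_{K_1}\\
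&\lesssim\delta^2c_N^2\,S_{\mathbf K}\,N^\gamma K_1^\gamma(N/K_1)^{\theta-r-\eta}(K_3/K_1)^\kappa .
\end{align*}
As $\kappa>0$ and $\kappa\ge2\gamma$, we have $\sum_{K_3\le K_1}S_{\mathbf K}(K_3/K_1)^\kappa\lesssim K_1^{-2\gamma}\log(K_1/N)$. The total contribution is therefore at most a constant times
\[
\delta^2c_N^2\sum_{K_1\ge10N}(N/K_1)^{\theta+\gamma-r-\eta}\log(K_1/N)\lesssim\delta^2c_N^2 .
\]

\smallskip\noindent\S.2\quad Suppose that $K_1<10N$ and $K_3\le N/10$. Then $N>N_0$, $K_3\perp N$ and $K_3\le\frac56K_1$. If $K_2\le\frac56K_1$, we pair $w_N$ with $u_{K_3}$, and $u_{K_1}$ with $u_{K_2}$.

If $K_2>\frac56K_1$, then $K_2\perp N$. Otherwise the sum of the first two frequencies would have modulus at most $0.3N$ or at least $1.6N$, and the output could not lie in $|\xi-N|\le5hN$. So we can pair $w_N$ with $u_{K_2}$, and $u_{K_1}$ with $u_{K_3}$.

In both cases \eqref{X} gives
\[
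\|q_Nw_NG_N^{\mathbf K}\|_{L^1_{x,t}}\lesssim\delta^2c_N^2(K_2/N)^\kappa(K_3/N)^\kappa,
\]
and the sum is $\lesssim\delta^2c_N^2$.

\medskip\noindent\textit{Step 3. Balanced cubic terms.}
In the remaining terms all indices lie in $(N/10,10N)$. If $N<100N_0$, then $N\lesssim1$, and these terms contribute $O(\delta^2c_N^2)$ by \eqref{bern}. In this case we set $E_N=E_N'=0$.

Let $N\ge100N_0$ and put
\[
U=2\re\sum_{N/10<K<10N}u_K,\qquad W=2\re\sum_{N/10<K<10N}w_K,\qquad\mathcal G(f)=-\mathcal B_N(f,\partial_x(f^2)).
\]
The spectra of $U$ and $W$ lie in $N/11\le|\xi|\le11N$. Thus $U$ does not contribute to $b_N$, and the remaining terms of $G_N$ add up to $\mathcal G(U)$. Also $P_NU=u_N$.

By \eqref{structure}, the quartic expression $\overline{P_NW}\,\mathcal G(W)$ has a symbol of the form in Lemma \ref{division}, with a real function $f_0$ that need not be even. Here $\xi_1,\xi_2$ are the frequencies in $W^2$. Since $W$ is real, conjugating the expression replaces its symbol $\mathfrak s(\xi)$ by $\overline{\mathfrak s(-\xi)}$, that is, it replaces $f_0(\xi,z)$ by $f_0(-\xi,z)$. So Lemma \ref{division} applies to $2\re(\overline{P_NW}\,\mathcal G(W))$. Put $E_N=\re\mathcal E(W,W,W,W)$ and $E_N'=\re\mathcal E'(W,W,W,W)$. Then
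\[
2\re\big(\overline{w_N}\,\mathcal G(U)\big)=\partial_tE_N+\partial_xE_N'+R'+R'',
\]
where
\[
R'=2\re\big(\overline{w_N}\,\mathcal G(U)-\overline{P_NW}\,\mathcal G(W)\big),\qquad R''=-4\re\mathcal E\big((\partial_t-\mathcal L)W,W,W,W\big).
\]
We show that $\|q_NR'\|_{L^1_{x,t}}+\|q_NR''\|_{L^1_{x,t}}\lesssim\delta^2c_N^2$.

\smallskip\noindent\S.1\quad Substitute $w_K=u_K+B_K$ in $R'$. The terms without any $B_K$ cancel. We are left with boundedly many quadrilinear terms of size $N^{-2\gamma}$, with all indices in $(N/10,10N)$ and output frequency in $|\xi|\le6hN$.

If at least two inputs are of the form $B_K$, put two of them in $L^\infty$ and the other two inputs in weighted $L^2$. By \eqref{Bbounds} the contribution is $O(\delta^4c_N^2)$.

Otherwise the inputs are $u_{K_1},u_{K_2},u_{K_3}$ and $B_K=\sum_{K'}B_{K,K'}$. For $K'\ge12N$, \eqref{T2} gives the bound
\[
N^{-2\gamma}[B_{K,K'},u_{K_1}]_K\,\|m_Nu_{K_2}\|_{L^2_{x,t}}\|u_{K_3}\|_{L^\infty_{x,t}}\lesssim\delta^3c_N^2N^{1+2r-a-\gamma}(N/K')^\theta .
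\]
For $K'<12N$, expand $B_{K,K'}$ in $u_{K'}$ and $u_{K''}$ with $K''\le K'$. This yields quintilinear terms of size $N^{-2\gamma-a}$. Let $K^+$ and $K^-$ be the largest and smallest of the five indices. A nonzero term has $K^-\le\frac56K^+$. Indeed, three of the five frequencies have the same sign, so otherwise their total would have modulus at least
\[
\Big(\frac{5}{2(1+h)}-2(1+h)\Big)K^+\ge0.4K^+>6hN .
\]
The other three indices are $\sim N$. Pair $u_{K^+}$ with $u_{K^-}$, put one more input in weighted $L^2$, and put the last two in $L^\infty$. This gives the bound $\delta^3c_N^2N^{1+2r-a-\gamma}(K''/N)^\kappa$. By \eqref{exp}, both bounds sum to $O(\delta^3c_N^2)$.

\smallskip\noindent\S.2\quad In $R''$ put two factors $W$ in $L^\infty$. Together with the size of $\mathcal E$, this produces the factor $\delta^2\varepsilon_N$, where by \eqref{exp}
\begin{equation}\label{eps}
\varepsilon_N:=N^{1+2r-2a}\le1,\qquad\varepsilon_NN^{1+2r}\le N^{2\gamma},\qquad\varepsilon_NN^{1+\gamma}\le1 .
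\end{equation}
By \eqref{weq}, what remains is a factor $w_{K'}$ times one of $\mathcal T_Kw_K$, $Z_K$, $G_K$, with $K,K'\in(N/10,10N)$. We estimate these products in weighted $L^1_{x,t}$.

The term $\mathcal T_Kw_K$ is a sum over $M\le K/10$ of terms of size $N$ in $(w_K,u_M)$. By \eqref{X} it gives $O(\delta c_N^2N^{1+\gamma})$. By \eqref{Z}, $Z_K$ gives $O(c_N^2)$. For the terms of $G_K$ with $K_1\ge100N$ we have $K_2\perp K'$, so the computation of Step 2, \S.1 applies and gives $O(\delta^2c_N^2)$. In the other terms of $G_K$ we put $u_{K_2}$ and $u_{K_3}$ in $L^\infty$, and \eqref{bern} gives $O(\delta^2c_N^2N^{1+2r-2\gamma})$. By \eqref{eps}, each of these is $O(c_N^2)$ after multiplication by $\varepsilon_N$.

\medskip\noindent\textit{Step 4. The weighted energy estimate.}
For $N>N_0$ let $F_N$ be given by Lemma \ref{flux} with $w=w_N$. Put $V_{N_0}=F_{N_0}=0$. Define
\[
\rho_N=|w_N|^2-E_N,\qquad J_N=(V_N-b_N)|w_N|^2+F_N+E_N' .
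\]
We have $2\re(\overline w\,\mathcal T_Nw)=\partial_x(b_N|w|^2)$, and $\|q_Nw_NZ_N\|_{L^1_{x,t}}\lesssim|I|c_N^2$ by \eqref{Z}. So \eqref{weq} and Steps 2 and 3 give
\begin{equation}\label{law}
\partial_t\rho_N=\partial_xJ_N+R_N,\qquad\|q_NR_N\|_{L^1_{x,t}}\lesssim\delta c_N^2 .
\end{equation}
With $h$ fixed, the functions $\rho_N,J_N,R_N$ do not depend on $q$. By \eqref{bern} for $u$ and $w$,
\begin{equation}\label{Ebound}
\|b_N\|_\infty\lesssim\delta N^a,\qquad|E_N|+N^{-a}|E_N'|\lesssim\delta^2\varepsilon_N\sum_{K\sim N}\mathcal A_N|w_K|^2,\qquad\|\rho_N\|_1\lesssim\delta^2N^{2r}.
\end{equation}
Multiplying \eqref{law} by $q_N$ gives
\begin{equation}\label{wlaw}
\partial_t(q_N\rho_N)=\partial_x(q_NJ_N)+Q_N,\qquad Q_N=\rho_N\partial_tq_N-J_N\partial_xq_N+q_NR_N .
\end{equation}

Let $N>N_0$. Since $N^a\partial_xq_N=g_N-\beta q_N$ and $|\partial_tq_N|\le g_N$, the main part of $Q_N$ satisfies
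\[
(\partial_tq_N-V_N\partial_xq_N)|w_N|^2\le-ag_N|w_N|^2+(1+a)\beta q_N|w_N|^2 .
\]
Its modulus is at most $4(g_N+\beta q_N)|w_N|^2$. Recall that $\beta|I|\le\delta$. By Lemma \ref{flux} and the choice of $h$,
\[
\|F_N\partial_xq_N\|_{L^1_{x,t}}\le\tfrac1{40}\|g_N^{1/2}w_N\|_{L^2_{x,t}}^2+C\delta c_N^2 .
\]
The term $\beta q_N|w_N|^2$ and all other terms of $Q_N$ are $O(\delta c_N^2)$ in $L^1_{x,t}$, by \eqref{law}, \eqref{Ebound} and Step 1. Also $\|q_NE_N\|_1\lesssim\delta^2c_N^2$. Integrating \eqref{wlaw} and using $a>\frac12$, we get
\begin{equation}\label{energy}
\sup_t\big(\|m_Nw_N\|_2^2+\|q_N\rho_N\|_1\big)+\|g_N^{1/2}w_N\|_{L^2_{x,t}}^2+\|Q_N\|_{L^1_{x,t}}\lesssim Y_N^2 .
\end{equation}
For $N=N_0$ we have $J_N=0$ and $g_N\lesssim\beta q_N$. The last two terms on the left are then $O(\delta c_N^2)$, and \eqref{energy} holds again.

\medskip\noindent\textit{Step 5. The bilinear estimate.}
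Let $M\perp N$, $N_*=\max\{N,M\}$ and $y\in\R$. Differentiate
\[
\int_\R(q_N\rho_N)(x,t)\int_{-\infty}^x\rho_M^y(x',t)\dd x'\dd x
\]
in time using \eqref{law} and \eqref{wlaw}, and integrate over $I$. By \eqref{Ebound} and \eqref{energy},
\begin{equation}\label{mor}
\Big|\iint q_N\big(J_N\rho_M^y-\rho_NJ_M^y\big)\dd x\dd t\Big|\lesssim M^{2r}\Big(\delta^2Y_N^2+\mathcal R\sup_t\|q_N\rho_N\|_1\Big),
\end{equation}
where $\mathcal R=\sup_KK^{-2r}\|R_K\|_{L^1_{x,t}}$.

The main term of the integrand is $(V_N-V_M)q_N|w_N|^2|w_M^y|^2$, and
\[
|V_N-V_M|\ge(1+a)\big(1-(5/6)^a\big)N_*^a\ge\tfrac1{10}N_*^a .
\]
The terms $F_N|w_M^y|^2$, $|w_N|^2F_M^y$ and $(b_M^y-b_N)|w_N|^2|w_M^y|^2$ contribute at most
\[
(2AC_1h+C\delta)N_*^a[w_N,w_M]_N^2\le\big(\tfrac1{20}+C\delta\big)N_*^a[w_N,w_M]_N^2 .
\]
Every other term contains one of $E_N,E_N',E_M,E_M'$. By \eqref{Ebound} these terms contribute at most a constant times
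\[
N_*^a\delta^2\max\{\varepsilon_N,\varepsilon_M\}\sum_{K\sim N,\ K'\sim M}[w_K,w_{K'}]_K^2\lesssim N_*^a\delta^4c_N^2\Gamma(N,M)^2 .
\]
For $K\perp K'$ the last inequality follows from \eqref{X} and \eqref{T1}. The other pairs occur only if $N\sim M$, and then we use $[w_K,w_{K'}]_K^2\lesssim\delta^2c_N^2N^{1+2r}$ and \eqref{eps}.

Next, $r<a-\frac12$ implies $N_*^{-a/2}M^r\le\Gamma(N,M)$. Indeed, for $M\le N$ the left side is at most $N^\gamma(M/N)^{a-1/2}$. For $M\ge N$ it equals $N^{-\theta}(N/M)^\theta$, and $-\theta\le\gamma$. Taking the supremum over $y$ in \eqref{mor} and absorbing, we find for small $\delta$
\[
[w_N,w_M]_N^2\lesssim\Gamma(N,M)^2\Big(\delta^2Y_N^2+\mathcal R\sup_t\|q_N\rho_N\|_1\Big).
\]
We return from $w$ to $u$ in this estimate by \eqref{T1} and \eqref{T3}, and in \eqref{energy} by \eqref{Bbounds}. This bounds all three quantities in \eqref{X}:
\begin{equation}\label{almost}
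X_N^2\lesssim Y_N^2+\delta^{-2}\mathcal R\sup_t\|q_N\rho_N\|_1 .
\end{equation}

It remains to bound $\mathcal R$, which does not depend on $q$. Apply what we have proved to the weight $\xi^{-2r}$, which is admissible with the same $A,d,\beta$. Let $c_*=\sup_NX_N=\sup_Nc_N<\infty$ for this weight. Then $\mathcal R\lesssim\delta c_*^2$ by \eqref{law}. By \eqref{bern} and \eqref{Ebound}, estimate \eqref{almost} gives $c_*^2\lesssim\delta^2+\delta c_*^2$. For small $\delta$ it follows that $c_*\lesssim\delta$ and $\mathcal R\lesssim\delta^3$.

For the original weight, \eqref{almost} and \eqref{energy} now give \eqref{goal}.
\end{proof}

\subsection{Large data and passage to the limit}
Let $u$ be a smooth solution on $[0,T]$ with $\|u(t)\|_{H^{-r}}\le\mathsf M$. For $0<\lambda\le1$, the function $u_\lambda(x,t)=\lambda^au(\lambda x,\lambda^{1+a}t)$ is a solution on $[0,\lambda^{-1-a}T]$, and
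\[
\|u_\lambda(t)\|_{H^{-r}}\le\lambda^{a-\frac12-\max\{r,0\}}\mathsf M .
\]
The exponent is positive, so we can fix $\lambda=\lambda(\delta,\mathsf M)$ such that \eqref{small} holds for $u_\lambda$.

The weight $q(\lambda x,\lambda^{1+a}t,\xi)$ is admissible with constants $A,d,\lambda\beta$, and its associated function is $\lambda g(\lambda x,\lambda^{1+a}t,\xi)$. Since $A$ and $d$ are unchanged, so is $\delta$. We apply Proposition \ref{apriori} successively on at most $1+\delta^{-1}\lambda^{-1-a}(T+\beta T)$ intervals. By the argument for \eqref{equiv}, the weighted norms of $u_\lambda$ and $u$ are equivalent, with constants depending also on $\lambda$. This proves Theorem \ref{A} for smooth solutions.

For a limit solution, apply this to $u^n$. The operator $\Delta_j\Delta_{\le n}$ vanishes unless $2^j\lesssim2^n$, and in that case $\Delta_{\le n}$ has size $1$ at frequency $2^j$. Hence $\|\Delta_{\le n}u_0\|_{q(0)}\lesssim\|u_0\|_{q(0)}$. Since $\Delta_ju^n\to\Delta_ju$ pointwise, Fatou's lemma completes the proof. \qed

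\section{Proof of Theorem \ref{B}}
We first relate the weighted norms to Sobolev norms on intervals, and then describe the weights. In this section the constants may depend on the parameters allowed in the statement being proved.

\begin{lem}\label{local}
Let $\sigma\le s$, and let $O'\subset O$ be open intervals with $\operatorname{dist}(O',\R\setminus O)\ge\epsilon>0$. With constants depending only on $\sigma,s,\epsilon$,
\begin{align*}
\sum_j4^{js}\|\Delta_jf\|_{L^2(O')}^2&\lesssim\|f\|_{H^s(O)}^2+\|f\|_{H^\sigma}^2,\\
\|f\|_{H^s(O')}^2&\lesssim\sum_j4^{js}\|\Delta_jf\|_{L^2(O)}^2+\|f\|_{H^\sigma}^2 .
\end{align*}
\end{lem}
\begin{proof}
Away from the origin, the kernel of $\Delta_j$ is $O(2^{-jn})$ in every Schwartz seminorm, for every $n$. Thus
\begin{equation}\label{far}
\|\Delta_jf\|_{L^2(O')}\lesssim_n2^{-jn}\|f\|_{H^\sigma}\qquad\text{if }f=0\text{ on }O .
\end{equation}
Apply this to the difference between $f$ and an $H^s$ extension of $f|_O$ to get the first inequality.

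For the second, take a smooth $\psi$ supported in $O$ and equal to $1$ on $O'$, with derivatives bounded in terms of $\epsilon$. Write $\psi f=\sum_j\psi\Delta_jf$. For $|i-j|\le3$ we have $\|\Delta_i(\psi\Delta_jf)\|_2\lesssim\|\Delta_jf\|_{L^2(O)}$. For $|i-j|>3$ only frequencies $\gtrsim2^{\max\{i,j\}}$ of $\psi$ contribute, so this norm is $\lesssim_n2^{-n\max\{i,j\}}\|f\|_{H^\sigma}$. Summation bounds $\|\psi f\|_{H^s}$ as required.
\end{proof}

Let $n$ be a large integer. Let $\varphi$ vanish on $(-\infty,0]$, equal $1$ on $[1,\infty)$, and satisfy $\varphi'(x)=C_nx^n(1-x)^n$ on $[0,1]$. Both $\varphi^{1/n}$ and $(\varphi')^{1/n}$ are Lipschitz.

\begin{lem}\label{weights}
Let $\sigma\ge\sigma_\alpha$. A finite sum $\xi^{2\sigma}\big(1+\sum_i\phi_i(x,t)e_i(x,t,\xi)\big)$ is temperate if:
\begin{enumerate}
\item $\phi_i\ge0$, and $\phi_i^{1/n}$ is Lipschitz in $x$, uniformly in $t$;
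\item $e_i>0$ is nondecreasing in $\xi$, and $\xi^{-n/4}e_i$ is bounded and nonincreasing in $\xi$;
\item $e_i(x,t,\xi)\le(1+|x-y|)^ne_i(y,t,\xi)$.
\end{enumerate}
The constants depend only on $\sigma$, $n$, the number of terms, and the bounds in (1) and (2).
\end{lem}
\begin{proof}
The condition on frequencies in \eqref{temp} follows from (2). By (1), $\phi_i(x)\lesssim\phi_i(y)+|x-y|^n$. Hence
\[
\phi_i(x)e_i(x)\lesssim(1+|x-y|)^n\phi_i(y)e_i(y)+\big(\xi^{1/4}|x-y|\big)^n,
\]
which gives the other condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may take $x_0=0$. Put $p=2(s-\sigma)$ and fix $n\ge4(p+a)$.

\medskip\noindent\textit{Step 1. Proof of \eqref{B1}.}
Let
\[
\phi(x)=\varphi\Big(\frac{x-\epsilon/2}{\tau+1}\Big),\qquad q=\xi^{2\sigma}\big(1+\xi^p\phi(x+vt)\big).
\]
Then $g=\beta q+\xi^{2s+a}\phi'(x+vt)$ and $\partial_tq=v\partial_xq\ge0$. For $\xi^a\ge v$ this gives $\partial_tq\le g$. For $\xi^a<v$ we have $\partial_tq\le\beta q$ if $\beta=1+v^{1+p/a}\|\phi'\|_\infty$. By Lemma \ref{weights}, $q$ is admissible.

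Since $\phi$ is supported in $[\epsilon/2,\infty)$, Lemma \ref{local} gives $\|u_0\|_{q(0)}\lesssim\Lambda$. On the other hand, $q,g\ge\xi^{2\sigma}$ everywhere, and
\[
q\gtrsim\xi^{2s}\ \text{ if }x+vt\ge\tfrac34\epsilon,\qquad g\gtrsim\xi^{2s+a}\ \text{ if }\tfrac34\epsilon\le x+vt\le\tau+1 .
\]
Theorem \ref{A} and Lemma \ref{local} give \eqref{B1}.

\medskip\noindent\textit{Step 2. Proof of \eqref{B2}.}
Fix $t_*\in(0,T]$ and $R\ge1$. On the time interval $[0,t_*]$ take
\[
v=\frac{4R}{t_*},\qquad\Xi=\max\{1,v^{1/a}\},\qquad q=\xi^{2\sigma}\Big(1+\Big(\frac\xi\Xi\Big)^p\varphi\Big(\frac{x+vt}R-1\Big)\Big),
\]
and $\beta=4\|\varphi'\|_\infty/t_*$. For $\xi\ge\Xi$ we have $0\le\partial_tq\le\xi^a\partial_xq$. For $\xi\le\Xi$ we have $0\le\partial_tq\le\beta q$. Moreover,
\[
\frac g\beta=q+\xi^{2\sigma}\Big(\frac\xi\Xi\Big)^p\frac{\xi^a}{R\beta}\,\varphi'\Big(\frac{x+vt}R-1\Big),\qquad\frac1{R\beta}\le T .
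\]
So $q$ is admissible, with $A$, $d$ and $\beta t_*$ independent of $R$ and $t_*$.

At $t=0$ the cutoff is supported in $[1,\infty)$, so $\|u_0\|_{q(0)}\lesssim\Lambda$. At $t=t_*$ we have $q\ge\Xi^{-p}\xi^{2s}$ for $x\ge-2R$. Theorem \ref{A} and Lemma \ref{local} give $\|u(t_*)\|_{H^s((-R,\infty))}\lesssim\Xi^{s-\sigma}\Lambda$. Since $\Xi\lesssim(R/t_*)^{1/a}$, this is \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Suppose that the supremum is finite at some time $t_*>0$. Choose $\nu'$ with $\max\{\nu,0\}<\nu'<(s-\sigma)/a$, and put
\[
q=1+\xi^{2s}(\xi^{2a}+x^2)^{-\nu'} .
\]
This weight is nondecreasing in $\xi$ because $s>a\nu'$. As $\sigma_\alpha\le0$, it is temperate. Since $|\xi^a\partial_xq|\le\nu'q$, it is admissible with $\beta=2\nu'$.

By the symmetry of the equation and the continuity of the flow, $\tilde u(x,t)=u(-x,t_*-t)$ is the $L^2$ solution with datum $u(-\,\cdot,t_*)$. By Lemma \ref{local},
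\[
\|\tilde u(0)\|_{q}^2\lesssim\sum_{R=1,2,4,\dots}R^{-2\nu'}\big(\|u(t_*)\|_{H^s((-2R,2R))}^2+\|u_0\|_2^2\big)<\infty .
\]
Theorem \ref{A} gives $\|\tilde u(t_*)\|_q<\infty$. On bounded sets $q\gtrsim\xi^{2(s-a\nu')}$, so $u_0\in H^{s-a\nu'}_{\rm loc}(\R)$. This is a contradiction, because $s-a\nu'>\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
Here $r\ge0$. Let $\phi$ be as in Step 1 of the proof of Theorem \ref{B}, with $\tau=2\epsilon$ and $n$ large in terms of $k$. Put
\[
z=x+vt,\qquad Y=1+\max\{z,0\}+\tfrac12t\xi^a,\qquad\Theta=\big(Y^{-1}+\xi^{-a}\big)^{-1},\qquad q=\xi^{-2r}+\phi(z)\Theta^{2k}.
\]
Then
\[
\partial_xq=\phi'\Theta^{2k}+2k\phi\,\Theta^{2k+1}Y^{-2},\qquad0\le\partial_tq\le\big(v+\tfrac12\xi^a\big)\partial_xq .
\]
Thus $|\partial_tq|\le g$ for $\xi^a\ge2v$, and also for the remaining $\xi$ if $\beta$ is large. Since $\Theta\sim\min\{Y,\xi^a\}$,
\[
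g\sim\xi^{-2r}+\phi'\,\xi^a\Theta^{2k}+\phi\,\Theta^{2k}\,\frac{\xi^a}\Theta .
\]
The functions $\Theta$ and $\xi^a/\Theta=1+\xi^a/Y$ are nondecreasing in $\xi$, are at least $\frac12$, and have product $\xi^a$. Each changes by at most a factor $1+|x-y|$ between $x$ and $y$. By Lemma \ref{weights}, $q$ is admissible.

Let $f$ be the extension by zero of $u_0|_{(0,\infty)}$. By \eqref{far} and $\Theta\le\xi^a$, the norm $\|u_0-f\|_{q(0)}$ is finite. By Schur's test, the operator $\langle x\rangle^k\Delta_j\langle x\rangle^{-k}-\Delta_j$ has norm $O(2^{-j})$ on $L^2(\R)$. Since $\Theta\lesssim\langle x\rangle$ at $t=0$, it follows that $\|f\|_{q(0)}\lesssim\|\langle x\rangle^kf\|_2$.

Finally, $q\gtrsim t^{2k}\xi^{2ak}$ for $z\ge\frac34\epsilon$ and $t\le T$. Theorem \ref{A} and Lemma \ref{local} give the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A. Ai and G. Liu, \emph{The dispersion generalized Benjamin-Ono equation}, arXiv:2407.01472.
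\bibitem{B} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II}, Geom. Funct. Anal. 3 (1993).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003).
\bibitem{CKS} W. Craig, T. Kappeler and W. Strauss, \emph{Microlocal dispersive smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math. 48 (1995).
\bibitem{FLMPRR} G. Fonseca, F. Linares, A. J. Mendez, G. Ponce, O. Ria\~no and G. Rodr\'iguez-Blanco, \emph{From decay to regularity: the dispersion generalized Benjamin-Ono equation}, arXiv:2611.20341.
\bibitem{FMR} R. Freire, A. J. Mendez and O. Ria\~no, \emph{On some regularity properties for the dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov equation}, arXiv:2009.01056.
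\bibitem{GR} C. Garz\'on and O. Ria\~no, \emph{On Kato's smoothing effects for KdV and Benjamin type equations}, arXiv:2605.30009.
\bibitem{HIKK} S. Herr, A. D. Ionescu, C. E. Kenig and H. Koch, \emph{A para-differential renormalization technique for nonlinear dispersive equations}, Comm. Partial Differential Equations 35 (2010).
\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Well-posedness and dispersive decay of small data solutions for the Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{IT2} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic (defocusing) dispersive equations}, Parts I, III and IV, arXiv:2205.12212, arXiv:2306.00570 and arXiv:2410.10052.
\bibitem{IK} A. D. Ionescu and C. E. Kenig, \emph{Global well-posedness of the Benjamin-Ono equation in low-regularity spaces}, J. Amer. Math. Soc. 20 (2007).
\bibitem{ILP1} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularity and decay of solutions to the $k$-generalized Korteweg-de Vries equation}, Comm. Partial Differential Equations 40 (2015).
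\bibitem{ILP2} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularities in solutions of the Benjamin-Ono equation}, J. Funct. Anal. 270 (2016).
\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983).
\bibitem{KLPV} C. E. Kenig, F. Linares, G. Ponce and L. Vega, \emph{On the regularity of solutions to the $k$-generalized Korteweg-de Vries equation}, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996).
\bibitem{KLV} R. Killip, T. Laurens and M. Vi\c san, \emph{Sharp well-posedness for the Benjamin-Ono equation}, Invent. Math. 236 (2024).
\bibitem{KV} R. Killip and M. Vi\c san, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019).
\bibitem{KF} S. N. Kruzhkov and A. V. Faminskii, \emph{Generalized solutions of the Cauchy problem for the Korteweg-de Vries equation}, Math. USSR Sb. 48 (1984).
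\bibitem{M1} A. J. Mendez, \emph{On the propagation of regularity for solutions of the dispersion generalized Benjamin-Ono equation}, Anal. PDE 13 (2020); arXiv:1901.00823.
\bibitem{M2} A. J. Mendez, \emph{On the propagation of regularity for solutions of the fractional Korteweg-de Vries equation}, arXiv:1902.08296.
\bibitem{MPV} L. Molinet, D. Pilod and S. Vento, \emph{Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation}, arXiv:2506.17801.
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{T} T. Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. 1 (2004).
\end{thebibliography}
\end{document}
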